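\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathbb X}\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}\newcommand{\VV}{\mathbb V}
\newcommand{\SSS}{\mathbb S}\newcommand{\FF}{\mathbb F}
\newcommand{\CB}{\mathcal B}\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}\newcommand{\CV}{\mathcal V}
\newcommand{\CJ}{\mathcal J}\newcommand{\CR}{\mathcal R}
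\newcommand{\Be}{\mathbf e}\newcommand{\Bf}{\mathbf f}
\newcommand{\Bg}{\mathbf g}\newcommand{\Bm}{\mathbf m}
\newcommand{\BT}{\mathbf T}\newcommand{\sd}{\mathsf d}
\newcommand{\pa}{\partial}\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}\newcommand{\vs}{\varsigma}
\numberwithin{equation}{section}

\begin{document}

\title[The Navier--Stokes equations with a free surface]
{The sharp smallness condition for global solvability of the Navier--Stokes equations with a free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a layer of incompressible viscous fluid in $\R^N$, $N\ge2$, with a rigid bottom and an initially flat free surface, without gravity or surface tension. For $1\le q<\infty$ we prove that smallness of the initial velocity in $B^\sigma_{q,r}$ guarantees global solvability if and only if $\sigma>N/q-1$, or $\sigma=N/q-1$ and $r=1$. In these cases the solution decays exponentially. In all other cases there are smooth, arbitrarily small velocities for which the fluid runs into itself in an arbitrarily short time. In particular, this happens for small data in $L_N$, and in the plane for data of arbitrarily small energy.
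\end{abstract}

\maketitle

\section{Introduction}

This paper determines the Besov norms in which a small initial velocity produces a global viscous free surface flow. Its starting point is the theorem of Saito \cite{Sa}, which gives global solvability and exponential decay in a layer for data small in $B^{2-2/p}_{q,p}$, under the condition $2/p+N/q<1$.

By scaling, we take the depth, density and viscosity equal to $1$. Let $N\ge2$, $n=N-1$, $\xi=(\xi',\xi_N)$, and
\[
\Om=\R^n\times(-1,0),\qquad \Ga=\{\xi_N=0\},\qquad S=\{\xi_N=-1\}.
\]
Given a velocity $a$ on $\Om$, we seek a flow map $\Theta$, a velocity $v$ and a pressure $p$ such that $\Theta(\cdot,t)$ is injective on $\Om$ and
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_t\Theta=v\circ\Theta,\quad \Theta(\xi,0)=\xi,\quad v|_{t=0}=a&&\text{in }\Om,\\
&\pa_tv+(v\cdot\nabla)v=\Delta v-\nabla p,\quad \di v=0&&\text{in }\Theta(\Om,t),\\
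&(Dv-p)\mathbf n=0\ \text{ on }\Theta(\Ga,t),\qquad v=0\ \text{ on }S.
\end{aligned}\right.
\end{equation}
Here $Dv=\nabla v+(\nabla v)^{\mathsf T}$, $\mathbf n$ is the outer normal, and a scalar added to a matrix stands for a multiple of $I$.

Put $u=v\circ\Theta$ and $F=\nabla\Theta=I+\int_0^t\nabla u$. Let $F^c=\cof F$ be the cofactor matrix, so that $F^c=F^{-\mathsf T}$ when $\det F=1$. We split the pressure as $p\circ\Theta=\pi+\pa_t\psi$, and extend $U=(u,\psi,\pi)$ by zero to $t<0$. As shown in the appendix, the equations become
\begin{equation}\label{Lag}
\begin{gathered}
\pa_t(u+F^c\nabla\psi)-\Di\BT(F,U)=\delta_0(t)a,\\
F^c:\nabla u=0,\qquad u|_S=0,\qquad\psi|_\Ga=0,
\end{gathered}
\end{equation}
where $\Di$ is a weak divergence that includes the traction on $\Ga$, and
\[
\BT(F,U)=(D_Fu-\pi)F^c-\cof'(F)[u\otimes\nabla\psi],\qquad
D_Fu=\nabla u(F^c)^{\mathsf T}+F^c(\nabla u)^{\mathsf T}.
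\]

We now recall earlier work and describe the ideas of the proofs. Local solvability in a layer goes back to Beale \cite{Be} and, in $L_q$, to Abels \cite{Ab05}. Two later lines of research are relevant here.

\emph{Critical spaces.} In the half-space, global solvability for small data in $\dot B^{N/q-1}_{q,1}$ was proved by Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT} for $N-1<q<N$, $N\ge3$. Ogawa and Shimizu \cite{OS} reached $N-1<q<2N-1$, and Shibata and Watanabe \cite{SW} reached $N-1<q<2N$. See also Mucha, Piasecki and Shibata \cite{MPS}. The bound $q<2N$ is needed there for $B^{N/q}_{q,1}$ to multiply $B^{N/q-1}_{q,1}$, and it is suggested in \cite{SW} that the range is optimal. In the whole space, by contrast, the third index plays no role, and smallness in $L_N$ or $BMO^{-1}$ suffices \cite{Ka,KT}.

\emph{Splash singularities.} Self-intersection of a viscous free surface was established by Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG} and by Coutand and Shkoller \cite{CS}, and with surface tension by Giga and Gu \cite{GG}. Those solutions start from a domain that almost touches itself. We use their idea of continuing the solution as an immersion.

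Our first theorem gives global solvability in the layer for small data in $B^{N/q-1}_{q,1}$, for \emph{every} $q<\infty$. The point is that \eqref{Lag} can be solved without forming any product in a space of negative order. The pressure splitting is a Lagrangian version of the gauge formulation, for which see \cite{EL}.

Our second theorem shows that the third index cannot be raised. The mechanism is as follows. Suppose that $J$ eddies of amplitude $\delta$ and widely separated sizes are centred at one point of $\Ga$. Together they compress the fluid at that point by the factor $e^{-J\delta}$, at a cost of only $\delta J^{1/r}$ in $B^{N/q-1}_{q,r}$. A still smaller eddy acts first and leaves a small dent in the surface. During the compression the dent obeys the Stokes equations without inertia, and an explicit solution shows that it folds onto itself. That solution is found by the conformal mapping method of \cite{HR,CHK}. Lacunary data and separation of scales are familiar from \cite{BP,Ga}.

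Section 2 states the results. Section 3 collects product and resolvent estimates, and Section 4 turns them into maximal $L_1$ regularity. Section 5 proves global solvability and uniqueness. Section 6 treats the dent, and Section 7 constructs the self-intersecting solutions.

\section{Notation and main results}

\subsection{Notation}
Let $\HH=\{\xi_N<0\}$, and let $\CO$ be $\Om$ or $\HH$. For $\CO=\HH$, conditions on $S$ are void. We write $(\cdot,\cdot)$ for the bilinear pairing and $\|\cdot\|_q$ for the $L_q$ norm on $\CO$. A \emph{test field} is a $\ph\in C_c^\infty(\overline\CO)^N$ vanishing on $S$, and $\Di\FF$ is the functional $\ph\mapsto-(\FF,\nabla\ph)$ on test fields. We write $g=\di_S\Bg$ if $(g,\phi)=-(\Bg,\nabla\phi)$ for all $\phi\in C^\infty_c(\overline\CO)$ vanishing on $\Ga$. A field $a$ is \emph{solenoidal} if $\di_Sa=0$. Besov spaces on $\Om$ are defined by restriction, and primes refer to tangential variables or components.

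Let $1<q<\infty$ and $s=1/q$. With the homogeneous Littlewood--Paley blocks $\dot\Delta_j$ in $\xi'$, put
\begin{gather*}
[f]_{\sigma,\rho}=\sum_{j\in\mathbb Z}2^{j\sigma}\|\dot\Delta_jf\|_{L_\rho(d\xi_N;L_q(d\xi'))},\qquad
\|f\|_E=\|f\|_q+[f]_{n/q,q},\\
\|f\|_A=\sup_{\xi_N}\|f(\cdot,\xi_N)\|_{L_q}+[f]_{n/q,\infty}+[f]_{1/q,q}+[f]_{N/q,q}.
\end{gather*}
Elements of $A=A(\CO)$ are required to be continuous in $\xi_N$ with values in $L_q(\R^n)$, and to tend to $0$ as $\xi_N\to-\infty$.

For $0<\beta<1$, let $\CB^\beta(E)$ consist of the $f\in \dot B^\beta_{1,1}(\R;E)\subset L_{1/(1-\beta)}(\R;E)$ that vanish for $t<0$. Its norm is $\int_0^\infty h^{-1-\beta}\|f(\cdot+h)-f\|_{L_1(E)}\,dh$. The $BV$ norm in time is the supremum plus the total variation. We set
\begin{gather*}
\SSS=L_1(A)\cap\CB^{s/2}(E),\qquad \KK=\CB^{(1+s)/2}(E),\qquad \VV=L_2(A)\cap\KK,\\
\XX=\{(u,\psi,\pi)\mid u,\nabla\psi\in\VV,\ \nabla u,\pi\in\SSS,\ u|_S=0,\ \psi|_\Ga=0\},\\
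\XX_0=\{(u,\psi,\pi)\in\XX\mid\pi=-\di_S\nabla\psi\},\\
\DD=\{(\pa_t\Bf-\Di\FF,\,g)\mid \Bf,\Bg\in\KK,\ \FF,g\in\SSS,\ g=\di_S\Bg\}.
\end{gather*}
The norm in $\DD$ is the infimum over the representing quadruples $(\Bf,\FF,g,\Bg)$. We abbreviate $(\delta_0a,0)$ to $\delta_0a$.

\subsection{Main results}

\begin{defi}\label{def}
A \emph{Lagrangian solution} on $(0,T)$ is a triple $U=(u,\psi,\pi)$ that satisfies \eqref{Lag} for $t<T$, with $u,\nabla\psi\in L_2(0,T';BUC)$ and $\nabla u,\pi\in L_1(0,T';BUC)$ for all $T'<T$. It is a \emph{solution of \eqref{NS}} if moreover $\Theta(\cdot,t)$ is injective on $\Om$ for each $t<T$.
\end{defi}

A Lagrangian solution has $\det F=1$, so injectivity makes $\Theta(\cdot,t)$ a $C^1$-diffeomorphism onto its image. The solutions of \cite{Sa} satisfy the definition with $\psi=0$.

\begin{theo}\label{A}
Let $1\le q<\infty$. There are $\ep_0,\gamma,C>0$ such that, for every solenoidal $a$ with $\|a\|_{B^{N/q-1}_{q,1}(\Om)}\le\ep_0$, problem \eqref{NS} has a global solution satisfying
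\[
\int_0^\infty e^{\gamma t}\|(u,\nabla u,\pi)\|_\infty\,dt+\sup_{t>0}te^{\gamma t}\|(u,\nabla u)\|_\infty\le C\|a\|_{B^{N/q-1}_{q,1}(\Om)}.
\]
If $q>N$, the same holds with $L_q\cap L_\infty$ in place of $L_\infty$. Moreover, for data of any size, two Lagrangian solutions with the same datum have the same $u$.
\end{theo}

Let $\mathcal S_*$ be the set of divergence-free Schwartz fields on $\overline\Om$ that vanish near $S$ and have zero tangential stress on $\Ga$. These fields satisfy all the compatibility conditions of \cite{Sa}.

\begin{theo}\label{B}
Let $1<r\le\infty$ and $\ep_1,T>0$. There is $a\in\mathcal S_*$ with $\|a\|_{B^{N-1}_{1,r}(\Om)}<\ep_1$ whose Lagrangian solution is global, but for which $\Theta(\cdot,T)$ is not injective on $\Om$. Hence no solution of \eqref{NS} with this datum exists beyond time $T$.
\end{theo}

Since $B^{N-1}_{1,r}\subset B^{N/q-1}_{q,r}$ for all $q$, the Besov embeddings give a complete classification.

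\begin{coro}
Let $1\le q<\infty$, $1\le r\le\infty$ and $\sigma\in\R$. Problem \eqref{NS} is globally solvable for all $a\in\mathcal S_*$ that are small enough in $B^\sigma_{q,r}(\Om)$ if and only if
\[
\sigma>N/q-1,\qquad\text{or}\qquad\sigma=N/q-1\ \text{ and }\ r=1.
\]
For the spaces $B^{2-2/p}_{q,p}$ with $1<p,q<\infty$, the exact condition is $2/p+N/q<3$.
\end{coro}

\begin{rema}
As $B^{N-1}_{1,2}\subset H^{N/2-1}\subset L_N$, the theorems of Fujita--Kato and Kato have no analogue for \eqref{NS}. Theorem \ref{B} also covers $B^{-1}_{\infty,r}$ with $r>1$, but we do not decide the case $B^{-1}_{\infty,1}$. By uniqueness, our solution coincides with that of \cite{Sa} whenever the latter exists. Otherwise we claim the regularity $\XX$, not maximal $L_p$-$L_q$ regularity.
\end{rema}

\section{Preliminaries}

\subsection{Products}

\begin{lemm}\label{prod}
\begin{enumerate}
\item $A\subset C_0(\overline\CO)$, $A\cdot A\subset A$, $A\cdot E\subset E$, and $A(\Om)\subset E(\Om)$. Smooth functions vanishing at $0$ map bounded subsets of $A$ to bounded subsets. The space $C_c^\infty(\overline\CO)$ is dense in $A$ and in $E$.
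\item $\|f\|_A\lesssim\|f\|_E^{1-s}\|\nabla f\|_E^s$ if $\CO=\HH$, or if $f$ vanishes on $\Ga$ or on $S$.
\item Elements of $BV(\R+A)$ are multipliers of $\SSS$, $\KK$ and $\VV$, and $\VV\cdot\VV\subset\SSS$.
\item If $U\in\XX$, then $\|1_JU\|_\XX\to0$ as the time interval $J$ shrinks or recedes to infinity. If $\|U\|_\XX\le M$, then $[0,\infty)$ can be divided into at most $C(M,\eta)$ intervals $J$ with $\|1_JU\|_\XX\le\eta$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Bernstein's inequality gives $\|f\|_{L_\rho(L_\infty)}\lesssim[f]_{n/q,\rho}$. Bony's decomposition in $\xi'$ gives, for $\sigma>0$,
\begin{gather*}
[fg]_{\sigma,\rho}\lesssim\|f\|_\infty[g]_{\sigma,\rho}+\|g\|_\infty[f]_{\sigma,\rho},\\
[fg]_{\sigma,q}\lesssim\|f\|_\infty[g]_{\sigma,q}+\|g\|_{L_q(L_\infty)}[f]_{\sigma,\infty}.
\end{gather*}
These and the composition estimate are the standard ones in Chemin--Lerner spaces \cite[Chapter 2]{BCD}, with $\xi_N$ in the role of time. Density follows by truncation and mollification.

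(2) Apply to each block the inequality
\begin{equation}\label{trace}
\sup_{\xi_N}\|f(\cdot,\xi_N)\|_{L_q}\lesssim\|f\|_q^{1-s}\|\pa_Nf\|_q^s,
\end{equation}
and use H\"older's inequality in $j$. The seminorms with $\rho=q$ are interpolated in $\xi'$.

(3) We have $\|f\|_{\CB^\beta}\lesssim\|f\|_{L_1}^{1-\beta}\|f\|_{BV}^\beta$. Conversely, the dyadic blocks $f_k$ of $f$ in time satisfy $\sum_k\|f_k\|_{L_1}^{1-\beta}\|f_k\|_{BV}^\beta\lesssim\|f\|_{\CB^\beta}$. This proves the multiplier statement. For the product, apply Leibniz's rule to time differences and use $\KK\subset\dot B^{s/2}_{2,1}(\R;E)$.

(4) Likewise $\|1_Jf\|_{\CB^\beta}\lesssim\sum_k\|1_Jf_k\|_{L_1}^{1-\beta}\|f_k\|_{BV}^\beta$. This gives the limits. By Minkowski's inequality, it also gives $\sum_i\|1_{J_i}f\|_{\CB^\beta}^{1/(1-\beta)}\lesssim\|f\|_{\CB^\beta}^{1/(1-\beta)}$ for disjoint intervals. Now choose consecutive intervals with $\|1_JU\|_\XX=\eta$ for as long as possible.
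\end{proof}

A \emph{coefficient} is a gradient $F$ with $F-I\in A$. If $F$ has bounded variation in time, we put
\[
\CG(F,U)=\big(\pa_t(u+F^c\nabla\psi)-\Di\BT(F,U),\ F^c:\nabla u\big).
\]
By Piola's identity, it is represented by $(u+F^c\nabla\psi,\BT(F,U),F^c:\nabla u,(F^c)^{\mathsf T}u)$. By Lemma \ref{prod}, this quadruple is a bounded polynomial in $(F-I,U)\in BV(A)\times\XX$. Thus
\[
\CN(U)=\CG\Big(I+\int_0^t\nabla u,\ U\Big)
\]
is a bounded polynomial $\XX\to\DD$, and \eqref{Lag} reads $\CN(U)=\delta_0a$. For time-independent $F$, we let $\CL_FU$ be the part of $\CG(F,U)$ that is linear in $U$.

\subsection{The resolvent problem in $L_2$}
Let $\Sigma=\{\la\neq0\mid|\arg\la|<3\pi/4\}$. We consider
\begin{equation}\label{res}
\la(u+F^c\nabla\psi)-\Di\big((D_Fu+\Delta\psi)F^c\big)=\la\Bf-\Di\FF,\qquad F^c:\nabla u=g=\di_S\Bg,
\end{equation}
with $u=0$, $\pa_N\psi=0$ on $S$ and $\psi=0$ on $\Ga$. This is the Stokes resolvent problem with pressure $p=\la\psi-\Delta\psi$. We say that \emph{(R) holds in $Z$} if \eqref{res} is uniquely solvable for all $\la\in\Sigma$ and all data in $Z$, with
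\[
\|(\nabla u,\nabla^2\psi)\|_Z+|\la|^{1/2}\|(u,\nabla\psi)\|_Z\lesssim\|(\FF,g)\|_Z+|\la|^{1/2}\|(\Bf,\Bg)\|_Z .
\]
We also consider the stationary problem
\begin{equation}\label{stat}
\Di\big((D_Fu-\pi)F^c-\FF\big)=0,\qquad F^c:\nabla u=g,\qquad u|_S=0.
\end{equation}

The next lemma does not require $F$ to be the gradient of an injective map. Let $\rho_0=1$ for $\Om$ and $\rho_0=\infty$ for $\HH$. Put $\mathsf r(\xi)=|(\xi_1,\xi_N)|$ and
\[
\|p\|_{(\rho)}=\inf\{\|p_1\|_2+\rho\|\nabla p_2\|_2\mid p=p_1+p_2,\ p_2|_\Ga=0\}.
\]

\begin{lemm}\label{korn}
For each $M$ there is $\delta(M)>0$ with the following property. Let $F$ be a gradient with $|F|\le M$ and $\det F\ge1/M$. Suppose that, for some $c>0$, its oscillation on every set $B(\xi,c\min(\mathsf r(\xi),\rho_0))\cap\CO$ is at most $\delta(M)$. Then the following hold, with constants depending only on $M$ and $c$.
\begin{enumerate}
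\item $\|\nabla u\|_2\lesssim\|D_Fu\|_2$ if $\nabla u\in L_2$ and $u|_S=0$.
\item If $\Di(pF^c)=\Di\FF+f$ and $0<\rho\le\rho_0$, then $\|p\|_{(\rho)}\lesssim\|\FF\|_2+\rho\|f\|_2$.
\item {\rm(R)} holds in $L_2$, and \eqref{stat} is uniquely solvable with $\|(\nabla u,\pi)\|_2\lesssim\|(\FF,g)\|_2$.
\end{enumerate}
On $\Om$, {\rm(1)} and {\rm(2)} remain true with any weight $\omega(\xi')$ such that $|\nabla\log\omega|\le1$.
\end{lemm}

\begin{proof}
We combine local estimates with Hardy's inequality, as in \cite{KO}. Take a Whitney decomposition of $\CO$ into dyadic cubes $Q$ whose side $l_Q$ is comparable to a small multiple of $c\min(\mathsf r,\rho)$. Let $Q^*=\frac98Q\cap\CO$, and let $(\phi_Q)$ be a subordinate partition of unity. On $Q^*$, $F$ is within $\delta(M)$ of a constant matrix. By perturbation, the classical Korn and Ne\v cas inequalities give
\begin{gather*}
\|\nabla uF^{-1}-R_Q\|_{L_2(Q^*)}\lesssim\|D_Fu\|_{L_2(Q^*)},\\
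\|p-c_Q\|_{L_2(Q^*)}\lesssim\|\FF\|_{L_2(Q^*)}+l_Q\|f\|_{L_2(Q^*)}.
\end{gather*}
Here $R_Q=0$ if $Q$ touches $S$, and $c_Q=0$ if $Q$ touches $\Ga$. Otherwise they are the means of the skew part of $\nabla uF^{-1}$ and of $p$. The perturbation argument is applied to $u-R_QX$, where $\nabla X=F$, and to $p-c_Q$. This is legitimate because $D_F(R_QX)=0$ and $F^c$ has divergence-free rows.

(1) Take $\rho=\rho_0$ and $\bar R=\sum R_Q\phi_Q$. Then
\[
\|\nabla uF^{-1}-\bar R\|_2+\|\xi_N\nabla\bar R\|_2\lesssim\|D_Fu\|_2,
\]
and Hardy's inequality gives $\|\bar R\|_2\le2\|\xi_N\pa_N\bar R\|_2$.

(2) The function $\bar p=\sum c_Q\phi_Q$ vanishes on $\Ga$, and
\[
\|p-\bar p\|_2+\|\min(\mathsf r,\rho)\nabla\bar p\|_2\lesssim\|\FF\|_2+\rho\|f\|_2.
\]
Poincar\'e's inequality on the half circles $\mathsf r=\mathrm{const}$ bounds $\|\bar p\|_{L_2(\mathsf r<\rho)}$ by the same quantity. Take $p_2=\chi(\mathsf r/\rho)\bar p$, where $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. None of these steps is affected by $\omega$.

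(3) Let $\rho=\min(\rho_0,|\la|^{-1/2})$. Use the norm $\|\nabla u\|_2+\rho^{-1}\|u\|_2$ for $u$, and $\|p\|_{(\rho)}$ for $p$. Then (1) gives coercivity and (2) gives the inf-sup condition. The Babu\v ska--Brezzi theorem yields $(u,p)$, also for $\la=0$. Finally, solve $\la\psi-\Delta\psi=p$ by odd reflection in $\Ga$ and even reflection in $S$. This gives $\|\nabla^2\psi\|_2+|\la|^{1/2}\|\nabla\psi\|_2\lesssim\|p\|_{(\rho)}$.
\end{proof}

\subsection{The flat layer in $L_q$}
We use the following theorem of Abels \cite[Theorem 1.1]{Ab06}, quoted in \cite[Lemma 4.1]{Sa}. For $1<q<\infty$, $\la\in\Sigma\cup\{0\}$ and $f\in L_q(\Om)^N$, the problem
\[
\la z-\Di(Dz-p)=f,\qquad\di z=0,\qquad z|_S=0
\]
has a unique solution in $W^2_q\times W^1_q$, and
\begin{equation}\label{abels}
|\la|\|z\|_q+|\la|^{1/2}\|\nabla z\|_q+\|z\|_{W^2_q}+\|p\|_{W^1_q}\lesssim\|f\|_q.
\end{equation}

\begin{lemm}\label{flat}
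Let $F=I$ and $\CO=\Om$. Then {\rm(R)} holds in $L_q$, and \eqref{stat} is uniquely solvable with $\|(\nabla u,\pi)\|_q\lesssim\|(\FF,g)\|_q$.
\end{lemm}

\begin{proof}
Uniqueness follows from \eqref{abels} by duality. Let $\CK g$ be the convolution of $1_\Om g$ with $\xi|\xi|^{-N}\vartheta(\xi/|\xi|)$, restricted to $\Om$. Here $\vartheta$ is smooth, has integral $1$ on the sphere, and is supported near $\Be_N$. Then $\di\CK g=g$ and $\CK g|_S=0$. The Calder\'on--Zygmund theorem gives
\[
\|\CK g\|_{W^1_q}\lesssim\|g\|_q,\qquad\|\CK\di_S\Bg\|_q\lesssim\|\Bg\|_q,\qquad\|\CK\phi\|_{W^2_q}\lesssim\|\nabla\phi\|_q\quad(\phi|_S=0).
\]
Subtracting $\CK g$, we may assume $g=0$. By density, we may assume $\Bf,\FF\in C_c^\infty(\Om)$. Then there is a strong solution $(u,p)$ for each $\la\in\Sigma\cup\{0\}$. Put $\mathcal D=\|\FF\|_q+|\la|^{1/2}\|\Bf\|_q$.

We have $(u,f)=\la(\Bf,z)+(\FF,\nabla z)$, with $z$ as in \eqref{abels} for the dual exponent $q'$. Tangential derivatives commute with the problem, and $\pa_Nu_N=-\di'u'$. Hence
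\[
|\la|^{1/2}\|u\|_q+\|\nabla'u\|_q+\|\pa_Nu_N\|_q\lesssim\mathcal D.
\]
Let $j<N$, and let $\phi|_S=0$ and $\|\nabla\phi\|_{q'}+|\la|^{1/2}\|\phi\|_{q'}\le1$. Testing with the divergence-free field $\phi\Be_j-\pa_j\CK\phi$ gives
\[
\la(u_j,\phi)+(\nabla u_j,\nabla\phi)=\sum_{i<N}(\pa_Nu_i,\pa_jy_i)+O(\mathcal D),\qquad y_i=(D\CK\phi)_{iN}.
\]
Here $\|y_i\|_{W^1_{q'}}\lesssim1$ and $(\pa_Nu_i,\pa_jy_i)=(\pa_ju_i,\pa_Ny_i)+\int_\Ga u_i\pa_jy_i$. The trace inequality, optimized over dilations in $\xi_N$, reads
\[
\|u\|_{\dot W^{1-s}_q(\Ga)}\lesssim\|\nabla'u\|_q^{1-s}\|\pa_Nu\|_q^s,
\]
and it controls the boundary term. The weak resolvent estimate for the Laplacian, obtained by reflection, now gives $\|\nabla u\|_q\lesssim\mathcal D+\mathcal D^{1-s}\|\nabla u\|_q^s$. Thus $\|\nabla u\|_q\lesssim\mathcal D$.

Testing with $\CK k$ gives $|(p,k)|\lesssim\mathcal D(\|k\|_{q'}+|\la|^{1/2}\|\mathbf k\|_{q'})$ whenever $k=\di_S\mathbf k$. This settles $\la=0$. For $\la\ne0$, let $\psi=(\la-\Delta)^{-1}p$, with the boundary conditions of \eqref{res}. Choosing $\mathbf k=\nabla(\la-\Delta)^{-1}f$ gives $(p,k)=(\Delta\psi,f)$, so $\|\nabla^2\psi\|_q\lesssim\mathcal D$. Next let $k|_\Ga=0$ and $\la k=\di_S(\nabla k-\mathbf h)$. Then $(p,k)=(\nabla\psi,\mathbf h)$, so $|\la|^{1/2}\|\nabla\psi\|_q\lesssim\mathcal D$.
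\end{proof}

\section{Maximal $L_1$ regularity}

An operator is \emph{causal} if, for every $t_0$, it preserves the property of vanishing for $t<t_0$. A coefficient $F$ is \emph{$M$-admissible} if $\|F-I\|_A\le M$ and $\CL_F:\XX_0\to\DD$ has a causal inverse of norm at most $M$. By a Neumann series, all coefficients within a distance $c(M)$ of such an $F$ are $2M$-admissible.

\begin{prop}\label{crit}
Suppose that {\rm(R)} holds in $E$ for the coefficient $F$. Suppose also that every solution of \eqref{stat} with $u,\nabla u,\pi\in E$ and $\FF,g\in A\cap E$ satisfies
\begin{equation}\label{St}
\|(\nabla u,\pi)\|_A\lesssim\|(\FF,g)\|_A.
\end{equation}
Then $F$ is $M$-admissible, with $M$ depending only on these two constants and on $\|F-I\|_A$.
\end{prop}

\begin{proof}
The Laplace transform turns $\CL_FU=R$ into \eqref{res}, which proves injectivity. The solution operator of \eqref{res} is holomorphic on $\Sigma$, so the corresponding Fourier multiplier in time is causal by the Paley--Wiener theorem. By Cauchy's estimates, its smooth restriction to $|\la|\sim2^k$ has an integrable kernel, with the bounds of (R). Thus the dyadic blocks in time of $V=(u,\nabla\psi)$ satisfy
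\[
\|\nabla V_k\|_{L_1(E)}+2^{k/2}\|V_k\|_{L_1(E)}\le2^{-ks/2}c_k,\qquad\sum_{k\in\mathbb Z}c_k\lesssim\|R\|_\DD.
\]
Hence $V\in\KK$ and $\nabla V\in\CB^{s/2}(E)$. By Lemma \ref{prod}(2), $V\in\CB^{1/2}(A)\subset L_2(A)$.

It remains to bound $(\nabla u,\pi)$ in $L_1(A)$. We have $\pa_t\Bm=\Di\mathbb M$, where
\[
\Bm=u+F^c\nabla\psi-\Bf\in\KK,\qquad\mathbb M=(D_Fu-\pi)F^c-\FF\in\CB^{s/2}(E).
\]
Solve $\Di\nabla z=\Di\mathbb M$, $z|_S=0$, by reflection. The two expressions for the right side give, with a new sequence $(c_k)$ of the same kind,
\[
\|\nabla z_k\|_{L_1(E)}\le2^{-ks/2}c_k,\qquad\|\nabla^2z_k\|_{L_1(E)}\le2^{k(1-s)/2}c_k.
\]
Lemma \ref{prod}(2) yields $\|\nabla z_k\|_{L_1(A)}\lesssim c_k$, so $\nabla z\in L_1(A)$. For almost every $t$, the pair $(u,\pi)$ solves \eqref{stat} with data $(\FF+\nabla z,g)$. Now apply \eqref{St}.
\end{proof}

To verify \eqref{St}, it suffices to control tangential regularity. Indeed, let $(u,\pi)$ solve \eqref{stat} with $\det F\ge1/2$, and put $\mathbb M=(D_Fu-\pi)F^c-\FF$. Then $\mathbb M\Be_N=0$ on $\Ga$. Moreover $\pa_N(\mathbb M\Be_N)$ and $\pa_N\nabla'u$ are tangential derivatives of entries of $\mathbb M$ and $\nabla u$. Applying \eqref{trace} to each block gives
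\begin{equation}\label{normal}
\|(\mathbb M\Be_N,\nabla'u)\|_A\lesssim[(\mathbb M,\nabla u)]_{1/q,q}+[(\mathbb M,\nabla u)]_{N/q,q}.
\end{equation}
With $\nu=F^c\Be_N$, the quantities
\[
\nu\cdot\pa_Nu\qquad\text{and}\qquad|\nu|^2\pa_Nu+(\nu\cdot\pa_Nu-\pi)\nu
\]
equal $g$ and $(\mathbb M+\FF)\Be_N$, up to terms linear in $\nabla'u$. Solving this algebraic system, we get
\begin{equation}\label{alg}
\|(\pa_Nu,\pi)\|_A\le C(\|F-I\|_A)\|(\mathbb M\Be_N,\nabla'u,\FF,g)\|_A .
\end{equation}

\begin{coro}\label{Iadm}
$F=I$ is admissible on $\Om$ for $1<q<\infty$, and on $\HH$ for $q=2$.
\end{coro}

\begin{proof}
The problems commute with $\dot\Delta_j$. Apply Lemma \ref{flat} or Lemma \ref{korn} to each block, and then use \eqref{normal}, \eqref{alg} and Proposition \ref{crit}.
\end{proof}

In the rest of this section $q=2$. For $f$ on $\HH$ and $0<\ell\le1$, write $f_\ell=f(\cdot/\ell)|_\Om$. Scaling gives
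\begin{equation}\label{scale}
\|f_\ell\|_A\lesssim\|f\|_A,\qquad\|f_\ell\|_E\lesssim\ell^{1/2}\|f\|_E.
\end{equation}
Moreover, for $f\in A(\HH)$ and $\ell\to0$,
\begin{equation}\label{freeze}
\|f_\ell w\|_E\to0\quad(w\in E(\Om)),\qquad\|f_\ell(w-w(0))\|_A\to0\quad(w\in A(\Om)).
\end{equation}
For $f,w\in C_c^\infty$ this follows from \eqref{scale}, and in general it follows by density.

\begin{lemm}\label{two}
Let $F^0$ be a coefficient on $\Om$ with $\det F^0=1$. Let $\CF\in A(\HH)\cap L_2(\HH)$ be a gradient with $\det(F^0(0)+\CF)=1$. Then there is $M$ such that $F=F^0+\CF_\ell$ is $M$-admissible for all small $\ell$.
\end{lemm}

\begin{proof}
\textbf{Step 1.} Since $F^0$ is uniformly continuous and $\CF\in C_0$, we have $\det F\to1$ uniformly, and Lemma \ref{korn} applies uniformly for small $\ell$. It gives the $L_2$ estimates and uniqueness.

\textbf{Step 2.} We prove (R) and \eqref{St}, including solvability, in the norms
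\[
\|f\|_{E,\kappa}=\|f\|_E+\kappa^{-n/2}\|f\|_2,\qquad\|f\|_{A,\kappa}=\|f\|_A+\kappa^{-N/2}\|f\|_2,
\]
where $\kappa=c'\ell$. The algebra $A$ acts on both, uniformly in $\kappa$.

Given $\eta>0$, mollify $F$ in $\xi'$ at scale $c\ell$, with $c$ so small that the result satisfies $\|\tilde F-F\|_A\le\eta$. Then choose $c'$ so that $|(\kappa\nabla')^\alpha\tilde F|\le1$ for $1\le|\alpha|\le N$. Neither $c$ nor $c'$ depends on $\ell$. The $L_2$ estimates hold for $\tilde F$ by perturbation. By tangential difference quotients, they also hold in the norm $\sum_{|\alpha|\le N}\|(\kappa\nabla')^\alpha f\|_2$.

We interpolate by applying these two estimates to each dyadic block of the data. This gives the estimates in the norms $\kappa^{-\sigma}\|f\|_2+[f]_{\sigma,2}$ for $0<\sigma<N$. For $\sigma=n/2$ this is (R). For $\sigma=N/2$ it gives \eqref{St}, by \eqref{normal} and \eqref{alg}. The constants do not depend on $\eta$ or $\ell$. So we may fix $\eta$ small and return from $\tilde F$ to $F$ by a Neumann series.

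\textbf{Step 3.} With $\CF=0$ and $\ell=1$, Step 2 gives (R) in $E$ and \eqref{St} for $F^0$. Given data in $E$ or $A$, we first solve with the coefficient $F^0$. Replacing $F^0$ by $F$ leaves an error in which every term has a factor $\CF_\ell$. Now
\[
\|\CF_\ell w\|_2\lesssim\ell^{n/2}\|\CF\|_A\|w\|_E,\qquad\|\CF_\ell w\|_2\lesssim\ell^{N/2}\|\CF\|_2\|w\|_A .
\]
So the error is uniformly bounded in the norms of Step 2, and Step 2 removes it. Proposition \ref{crit} completes the proof.
\end{proof}

\begin{prop}\label{stab}
Let $\|U\|_\XX\le M$, and let $F(t)=I+\int_0^t\nabla u$ be $M$-admissible for every $t$. If $R\in\DD$ and $\eta=\|\CN(U)-R\|_\DD\le c(M)$, then there is $U'\in\XX$ with $\CN(U')=R$ and $\|U'-U\|_\XX\le C(M)\eta$.
\end{prop}

\begin{proof}
Since $\CN$ is a bounded polynomial, the contraction principle reduces the claim to finding a right inverse of $\CN'(U)$ of norm at most $C(M)$. By Lemma \ref{prod}(4), we divide $[0,\infty)$ into at most $C(M)$ intervals $J_i=[t_i,t_{i+1})$ such that $1_{J_i}U$ is small in terms of $M$.

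Let $\CL^i$ be the derivative at $1_{J_i}U$ of the map $\tilde U\mapsto\CG(F(t_i)+\int_0^t\nabla\tilde u,\tilde U)$. It is a small causal perturbation of $\CL_{F(t_i)}$, so it has a causal inverse $\DD\to\XX_0$. If $W$ vanishes for $t<t_i$, then $\CL^iW=\CN'(U)W$ for $t<t_{i+1}$. Hence, if $R_i$ vanishes for $t<t_i$, then
\[
R_{i+1}=R_i-\CN'(U)(\CL^i)^{-1}R_i
\]
vanishes for $t<t_{i+1}$. The map $R_0\mapsto\sum_i(\CL^i)^{-1}R_i$ is the required right inverse.
\end{proof}

\section{Proof of Theorem \ref{A}}

By embedding, we may assume $q>N$.

\textbf{Step 1.} We show that $\|\delta_0a\|_\DD\lesssim\|a\|_{B^{N/q-1}_{q,1}}$. Since $-1+1/q<N/q-1<0$, extension by zero is bounded on this Besov space. Reflect $a$ evenly in $\Ga$ and oddly in $S$. The result is antiperiodic in $\xi_N$, so it is a sum of pieces $a_k$ of frequency comparable to $2^k$, $k\ge0$. Put $\Bf=1_{t>0}e^{t\Delta}a$. Then $\delta_0a=\pa_t\Bf-\Di\nabla\Bf$, and
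\[
\|\pa_t^i\nabla^me^{t\Delta}a_k\|_E+2^{-ks}\|\pa_t^i\nabla^me^{t\Delta}a_k\|_A\lesssim2^{k(2i+m+n/q)}e^{-c4^kt}\|a_k\|_q .
\]
Hence $\|\Bf\|_\KK+\|\nabla\Bf\|_\SSS\lesssim\sum_k2^{k(N/q-1)}\|a_k\|_q$, as claimed.

\textbf{Step 2.} We construct the solution. On $\Om$, a force $f$ equals $-\Di(\int_{\xi_N}^0f\otimes\Be_N)$, so $\|(f,0)\|_\DD\lesssim\|f\|_\SSS$. On $\XX_0$ we have $\|(u,\nabla\psi)\|_\SSS\lesssim\|U\|_\XX$, by Poincar\'e's inequality and $\pi=-\Delta\psi$. For $\tilde U=e^{\gamma t}U$, system \eqref{Lag} is the case $\kappa=1$ of
\begin{gather*}
(\kappa^{-1}\pa_t-\gamma)(\tilde u+F^c\nabla\tilde\psi)-\Di\big((D_F\tilde u-\tilde\pi)F^c-\kappa^{-1}e^{-\gamma\kappa t}\cof'(F)[\tilde u\otimes\nabla\tilde\psi]\big)=\delta_0a,\\
F^c:\nabla\tilde u=0,\qquad F=I+\int_0^te^{-\gamma\kappa t'}\nabla\tilde u\,dt'.
\end{gather*}
On the ball of radius $\varrho\le1$ in $\XX_0$, the left side differs from $\CL_I\tilde U$ by a map with Lipschitz constant $O(\gamma+|\kappa-1|+\varrho)$. Fix $\gamma$ and $\varrho$ small. By Corollary \ref{Iadm}, for small $a$ and $\kappa$ near $1$ there is a unique solution $\tilde U^\kappa$ in this ball. It is $C^1$ in $\kappa$, and both it and its derivative are $O(\|a\|)$.

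We now use the parameter trick of \cite{An}. Uniqueness gives $\tilde U^\kappa(t)=\kappa\tilde U^1(\kappa t)$. Differentiating at $\kappa=1$, we find $\|\pa_t(t\nabla\tilde u)\|_{L_1(A)}\lesssim\|a\|$. This proves the stated estimate. Finally, $\|F-I\|_\infty\le1/2$ and $\Om$ is convex, so $\Theta(\cdot,t)$ is injective.

\textbf{Step 3.} We prove uniqueness. Let $U,\tilde U$ be Lagrangian solutions with the same datum on a compact time interval. Put
\begin{gather*}
m=1+\|(\nabla u,\nabla\tilde u,\pi,\tilde\pi)\|_\infty+\|(u,\tilde u,\nabla\psi,\nabla\tilde\psi)\|_\infty^2\in L_1,\qquad\rho=m^{-1/2},\\
W=\Theta-\tilde\Theta,\qquad w=\pa_tW,\qquad Q=\psi-\tilde\psi+\int_0^t(\pi-\tilde\pi).
\end{gather*}
In this step $\|f\|=\|\omega f\|_2$, where $\omega=e^{-c\langle\xi'\rangle}$, and $\|\cdot\|_{(\rho)}$ carries the same weight. Integrate \eqref{Lag} in time and subtract the two equations. Then integrate by parts in $t$ in the terms $(D_Fw)F^c$ and $(\pi-\tilde\pi)F^c$. We obtain
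\begin{equation}\label{diff}
w+(F^c-\tilde F^c)\nabla\tilde\psi=\Di\big((D_FW-Q)F^c+\mathbb M\big),
\end{equation}
where $\mathbb M(0)=0$ and
\[
\pa_t\mathbb M=Q_1\pa_tF^c-\cof'(F)[u\otimes\nabla Q_2]+O(m|\nabla W|+m^{1/2}|w|).
\]
At first $Q_2=\psi-\tilde\psi$ and $Q_1=Q-Q_2$. By \eqref{null}, any splitting with $Q_2|_\Ga=0$ gives the same $\Di\mathbb M$. We choose the one that minimizes $\|Q_1\|^2+\rho^2\|\nabla Q_2\|^2$.

Lemma \ref{korn} applies to $F(t)$, uniformly in $t$. So, for large $C_0$,
\[
\CJ=\tfrac14\|D_FW\|^2+(\omega^2\mathbb M,\nabla W)+C_0\|\mathbb M\|^2
\]
is comparable to $\|\nabla W\|^2+\|\mathbb M\|^2$. Moreover, \eqref{diff} gives $\|Q\|_{(\rho)}\lesssim\CJ^{1/2}+\rho\|w\|$. Consequently
\[
\|\pa_t\mathbb M\|\lesssim m\CJ^{1/2}+m^{1/2}\|w\|,\qquad\|Q\|\lesssim m^{1/2}\CJ^{1/2}+\|w\|.
\]
Next, $F^c:\nabla w=(\tilde F^c-F^c):\nabla\tilde u=\di_S((\tilde F^c-F^c)^{\mathsf T}\tilde u)$. We pair the first form with $Q_1$ and the second with $Q_2$, and get $|(\omega^2Q,F^c:\nabla w)|\lesssim m\|Q\|_{(\rho)}\CJ^{1/2}$. Testing \eqref{diff} with $\omega^2w$ now yields
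\[
\CJ'+\|w\|^2\le C\big(m\CJ+m^{1/2}\CJ^{1/2}\|w\|+c\|w\|^2\big).
\]
For small $c$, Gronwall's inequality gives $\CJ=0$, and so $u=\tilde u$. \qed

\section{A dent under slow compression}

\subsection{The equation of the surface}
A \emph{strain path} is a positive diagonal matrix $\Lambda(t)=\diag(\la_1,\dots,\la_N)$ with $\Lambda(0)=I$, $\det\Lambda=1$, and $\sd=\diag(d_i)=\dot\Lambda\Lambda^{-1}$ integrable in time. The velocity $\sd x$ with pressure $2d_N$ is a Stokes flow in $\HH$. Its stress $T^0=2(\sd-d_N)$ satisfies $T^0\Be_N=0$. We perturb the surface of this flow.

Fix $K=2N+2$. Put $\te_i=\la_1/\la_i$ for $i<N$, $\te_N=1$, and $\nabla_\te=(\te_i\pa_i)_i$. For the tangential frequency $\zeta$, put $\zeta_\te=(\te_i\zeta_i)_{i<N}$. For $y:\R^n\to\R^N$, taken modulo constants, define
\[
|y|_\te=\big\||\zeta_\te|^{1/2}\langle\zeta\rangle^K\hat y\big\|_{L_2},\qquad\widehat{\mathcal E_\te y}=e^{|\zeta_\te|\xi_N}\hat y,\qquad G=I+\nabla_\te\mathcal E_\te y .
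\]
We write $|y|_1$ when all $\te_i=1$. Uniformly for bounded $\te$,
\[
\|G-I\|_{H^K(\HH)}\lesssim|y|_\te,\qquad\big|z|_\Ga\big|_\te\lesssim\|\nabla_\te z\|_{H^K(\HH)}.
\]
We parametrize the fluid by
\[
\Phi=\diag(\la_1,\dots,\la_n,\la_1)\xi+\la_1\mathcal E_\te y,
\]
which is an immersion when $\det G>0$. We write its velocity as $\sd\Phi+\la_1z$ and its pressure as $2d_N+\mathfrak p$. The Stokes equations with zero traction become
\begin{equation}\label{cell}
\begin{gathered}
\big((\nabla_\te zG^{-1}+(\nabla_\te zG^{-1})^{\mathsf T}-\mathfrak p+T^0)G^c-T^0,\nabla_\te\ph\big)=0\quad\text{for all }\ph,\\
G^c:\nabla_\te z=0.
\end{gathered}
\end{equation}
The kinematic condition becomes
\begin{equation}\label{ode}
\dot y=\CV(y):=(\sd-d_1)y+z|_\Ga .
\end{equation}

Let $G-I$ stay close to a compact subset of $H^K(\HH)$ on which $\det G>0$ in $\overline\HH$, and let $\te$ be bounded. In the variables $\xi_i/\te_i$, the matrix $G$ is a uniformly Lipschitz gradient. It tends uniformly to $I$ as $\mathsf r\to\infty$, because $\te_1=\te_N=1$. So Lemma \ref{korn}(1),(2) apply with constants independent of $\te$, and they solve \eqref{cell} in $L_2$.

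Tangential difference quotients in $\xi'$, followed by solving the equations for $\pa_N^2z$ and $\pa_N\mathfrak p$ as in \eqref{alg}, give the same estimate in $H^K$. That is, $\|(\nabla_\te z,\mathfrak p)\|_{H^K}$ is bounded by the $H^K$ norm of the stress and divergence data, uniformly in $\te$. Thus $\CV$ is linear in $\sd$ and smooth in $(\Lambda,y)$. Its first two derivatives in $y$ are bounded in the norm $|\cdot|_\te$, \emph{uniformly even when some $\te_i\to0$}. By a solution of \eqref{ode} we always mean one with $\inf\det G>0$.

We need two properties of $\CV$.
\begin{itemize}
\item[(a)] If $y_N=0$, then $z=0$. Indeed, the forcing in \eqref{cell} is the traction $T^0G^c\Be_N$ on $\Ga$, which then vanishes.
\item[(b)] In the linearization at $y=0$, $z$ depends only on $y_N$, and $z_N|_\Ga=0$.
\end{itemize}
For (b), note that the linearized traction is tangential and depends only on $y_N$. A decaying Stokes mode has the form $\hat z=(\mathbf c+c_0\xi_N(i\zeta_\te,|\zeta_\te|))e^{|\zeta_\te|\xi_N}$, with pressure $2c_0|\zeta_\te|e^{|\zeta_\te|\xi_N}$. Its normal traction is $2|\zeta_\te|\mathbf c_N$, so $\mathbf c_N=0$.

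\subsection{An explicit planar solution}
Let $\vs=i(\xi_1+i\xi_N)$, so that $\operatorname{Re}\vs>0$ in $\HH$. For $0\le\beta\le1$, put
\begin{gather*}
\varrho=\sqrt{64-48\beta+41\beta^2},\qquad P=\frac{8-7\beta+\varrho}{16},\qquad\alpha=\beta+4(1-P),\qquad\mu=\beta P,\\
f(\vs)=\vs+\frac{\alpha}{1+\vs}-\frac{\beta}{(1+\vs)^2}.
\end{gather*}

\begin{lemm}\label{conf}
\begin{enumerate}
\item $\beta\mapsto\mu$ is a diffeomorphism of $[0,1]$ onto an interval $[0,\mu_1]$.
\item $f'\ne0$ for $\operatorname{Re}\vs\ge0$.
\item The principal part of $f(-\vs)f'(\vs)$ at $\vs=1$ is $\mu\big(\frac72(1-\vs)^{-1}-(1-\vs)^{-2}\big)$.
\item For $\beta=1$, $f$ is not injective on $\{\operatorname{Re}\vs>0\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We have $16\mu'=8-14\beta+\varrho+\beta(41\beta-24)/\varrho$. This is positive, since $\varrho>7$ and $\beta(41\beta-24)>-4$.

(2) We have $(1+\vs)^3f'=\vs^3+3\vs^2+(3-\alpha)\vs+1-\alpha+2\beta$. By the Routh--Hurwitz criterion, it suffices that $\alpha<1+2\beta$ and $\alpha<4-\beta$. The first inequality implies the second. It is equivalent to $\varrho>4+3\beta$, that is, to $4\beta^2-9\beta+6>0$, which always holds.

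(3) We have $f'(1)=P$ and $f''(1)=1-P-\beta/8$. The two coefficients are therefore $-\beta P$ and $\alpha P+\beta f''(1)=\beta+4P(1-P)-\beta^2/8$. The latter equals $\frac72\beta P$, because $32P^2+(28\beta-32)P-8\beta+\beta^2=0$.

(4) Here $\alpha=(19-\sqrt{57})/4\in(\sqrt8,3)$. For $x>0$ and $w=(1+x^2)^{-1}$, we have $\operatorname{Im}f(ix)=x(1-\alpha w+2w^2)$. This is negative at $w=\alpha/4$ and positive for large $x$. So $f(\vs_0)$ is real at some point $\vs_0$ of the open first quadrant, and then $f(\vs_0)=f(\overline{\vs_0})$.
\end{proof}

Let $\mu$ be proportional to $e^{2t}$. Put $Z=-ie^{-t}f(\vs)$ and $Z^*=ie^{-t}f(-\vs)$, so that $Z^*=\overline Z$ on the boundary. Define
\[
\phi_1=\tfrac12\pa_tZ,\qquad\phi_2=-\frac{\pa_t(Z^*\pa_\vs Z)}{2\pa_\vs Z},\qquad V=\phi_1-Z\overline{\phi_1'}-\overline{\phi_2},\qquad p=-4\operatorname{Re}\phi_1',
\]
where $\phi_1'=\pa_\vs\phi_1/\pa_\vs Z$. By (3), the principal part of $Z^*\pa_\vs Z$ at $\vs=1$ does not depend on $t$. With (2), this shows that $\phi_1$ and $\phi_2$ are holomorphic in the closed half-plane.

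Thus $(V,p)$ is Goursat's representation of a Stokes flow on the immersed domain. Its traction is a multiple of the tangential derivative of $\phi_1+Z\overline{\phi_1'}+\overline{\phi_2}$. This expression vanishes on the boundary, by the definition of $\phi_2$. So the traction is zero, and $V=2\phi_1=\pa_tZ$ on the boundary.

We have obtained a planar solution of \eqref{cell} and \eqref{ode} with $\sd=\diag(-1,1)$, namely
\[
y^*=-i(f-\vs)|_\Ga,\qquad z^*=e^t(V+\overline Z),\qquad\mathfrak p^*=p-2 .
\]
These functions depend smoothly on $\mu\in[0,\mu_1]$ and vanish for $\mu=0$. Also $y^*,z^*=O(|\vs|^{-1})$ and $\mathfrak p^*=O(|\vs|^{-2})$, and each spatial derivative gains one more power.

\subsection{Folding of a small dent}
Let $\sd_*=\diag(-1,0,\dots,0,1)$. An \emph{overlap} of an immersion is a pair of distinct interior points with the same image. By the inverse function theorem, having an overlap is stable under perturbations whose gradient is small on a large compact set.

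\begin{prop}\label{fold}
There is $h:\R^n\to\R^N$ with $\hat h\in C_c^\infty(\R^n\setminus\{0\})$ and the following property. Let $|y(0)-\ep h|_1=O(\ep^2)$. Then, for small $\ep$, the solution of \eqref{ode} with $\sd=\sd_*$ exists up to $T_\ep=\frac12\log(1/\ep)$, and $\Phi(\cdot,T_\ep)$ has an overlap.
\end{prop}

\begin{proof}
Let $\tau=t-T_\ep\le0$ and $\xi''=(\xi_2,\dots,\xi_n)$. For $1<i<N$ we have $\te_i=\sqrt\ep\,e^{-\tau}\le1$. In particular, the norms $|\cdot|_\te$ do not increase with time.

Take $\chi\in C_c^\infty(\R^{N-2};[0,1])$ equal to $1$ near $0$, with $\chi=1$ if $N=2$. We use the planar solution with $\mu=\mu_1e^{2\tau}\chi(\xi'')$, placed in the components $1$ and $N$. Then $y^*=e^{2\tau}h^*+O(e^{4\tau})$ and $\dot y^*=2y^*+O(e^{4\tau})$ in every $H^m(\R^n)$, for some $h^*$.

For $\tau\le\tau_1\ll0$, the matrix $G$ of $y^*$ is close to $I$. On $[\tau_1,0]$ it converges in $H^K$, as $\ep\to0$, to the planar matrix, whose determinant is $|f'|^2>0$. So the uniform bounds for $\CV$ hold in a neighbourhood of $y^*$ of fixed radius. By (b), the residual $\CR=\CV(y^*)-\dot y^*$ satisfies
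\begin{equation}\label{resid}
|\CR'|_\te\lesssim e^{2\tau},\qquad|\CR_N|_\te\lesssim e^{4\tau}.
\end{equation}

We claim that $|\CR|_\te\to0$ as $\ep\to0$, for each $\tau$. Insert $(z^*,\mathfrak p^*)$ into \eqref{cell}, after cutting $z^*$ off at large $|\vs|$. The cutoff changes $(\pa_1z^*,\pa_Nz^*)$ in $H^K$, and $z^*|_\Ga$ in $H^{K+1}$, by an arbitrarily small amount. As $\ep\to0$, the resulting stress and divergence converge in $H^K$ to the planar ones.

Apart from the cutoff error, this leaves only the terms $(\sigma_i,\te_i\pa_i\ph_i)$ with $1<i<N$, where $\sigma_i\in H^K$ is a diagonal entry of the stress. Approximate $\sigma_i$ in $H^K$ by $\pa_1w$, with $w\in C_c^\infty(\overline\HH)$. Since $(\pa_1w,\te_i\pa_i\ph_i)=(\te_i\pa_iw,\pa_1\ph_i)$, these terms too come from small stress data. The uniform $H^K$ estimate proves the claim.

Now put
\[
\CJ=e^{-2\tau}|y_N-y_N^*|_\te+e^{-3\tau/2}|y'-y^{*\prime}|_\te.
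\]
By (b), the linear part of \eqref{ode} is triangular. Its rate is $2$ for $y_N$ and at most $1$ for $y'$. The nonlinear parts of $\CV(y)$ and $\CV(y^*)$ differ by at most $C(e^{2\tau}+|y-y^*|_\te)|y-y^*|_\te$, and $|y-y^*|_\te\le e^{3\tau/2}\CJ$. Hence, as long as $\CJ$ is small,
\[
\frac{d\CJ}{d\tau}\le Ce^{\tau/2}\CJ+e^{-2\tau}|\CR_N|_\te+e^{-3\tau/2}|\CR'|_\te .
\]
Initially $\CJ\le|h-h^*|_1+O(\ep^{1/4})$. By \eqref{resid}, the claim and dominated convergence, $\sup\CJ\le C|h-h^*|_1+o(1)$.

Choose $h$ close to $h^*$. Then $y$ exists up to $\tau=0$. At that time, in the variables $\xi_i/\te_i$, the gradient of $\Phi/\la_1$ is close on compact sets to that of $(-if)\times\mathrm{id}_{\R^{N-2}}$ with $\beta=1$. Lemma \ref{conf}(4) gives the overlap.
\end{proof}

\subsection{Return to Lagrangian coordinates}
From now on $q=2$.

\begin{lemm}\label{relabel}
Let $\det(I+\nabla Y)=1$, and let $(\nabla')^\alpha\nabla Y$ be small in $A(\HH)\cap L_2$ for $|\alpha|\le K$. Let $y$ solve \eqref{ode} on $[0,\infty]$ with $y(0)=Y|_\Ga$. Then there are $C^1$-diffeomorphisms $\Psi(t)$ of $\overline\HH$, equal to the identity on $\Ga$, such that
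\[
\bar F:=\nabla(\Phi\circ\Psi)=\Lambda+\CF,\qquad\CF=\nabla Y+\int_0^t\nabla\bar z,\qquad\det\bar F=1 .
\]
Here $\nabla\bar z$ and $\bar p=\mathfrak p\circ\Psi$ belong to $L_1(A\cap L_2)$. With $\bar u=\dot\Lambda\xi+\bar z$, we have
\begin{equation}\label{qs}
\Di\big((D_{\bar F}\bar u-2d_N-\bar p)\bar F^c\big)=0,\qquad\bar F^c:\nabla\bar u=0 .
\end{equation}
\end{lemm}

\begin{proof}
The maps $\Phi(0)$ and $\mathrm{id}+Y$ have gradients close to $I$ and agree on $\Ga$, so they have the same image. Put $\Psi(0)=\Phi(0)^{-1}\circ(\mathrm{id}+Y)$. Let $\Psi$ move with the field $(\nabla\Phi)^{-1}(\sd\Phi+\la_1z-\pa_t\Phi)$. This field is $C^1$ in $\xi$, and by \eqref{ode} it is $O(|\sd||\xi_N|)$. So its flow is global and fixes $\Ga$. Then $\pa_t(\Phi\circ\Psi)=(\sd\Phi+\la_1z)\circ\Psi$, and
\begin{equation}\label{Fbar}
\pa_t\bar F=\big(\sd+(\nabla_\te zG^{-1})\circ\Psi\big)\bar F,\qquad\nabla\Psi=\big((\nabla\Phi)^{-1}\circ\Psi\big)\bar F.
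\end{equation}
Thus $\det\bar F=1$, $\Psi$ is uniformly bi-Lipschitz, and \eqref{qs} is \eqref{cell} after a change of variables.

Since $H^K\subset W^{N+1}_\infty$, induction in \eqref{Fbar} bounds the tangential derivatives of $\bar F$ and $\nabla\Psi$ up to order $N$. Consequently, if $w\in H^K$, then $w\circ\Psi$ has $N$ tangential derivatives in $H^1$, and so lies in $A\cap L_2$. The first equation in \eqref{Fbar} is therefore a linear equation for $\CF$ in the algebra $A\cap L_2$, with integrable coefficients.
\end{proof}

\section{Proof of Theorem \ref{B}}

\subsection{One eddy}
Let $h:\R^n\to\R^N$ satisfy $\hat h\in C_c^\infty(\R^n\setminus\{0\})$. We construct a datum whose linearized flow displaces the surface by $h$. Let $\chi(\xi_N)$ be smooth, equal to $1$ for $\xi_N\ge-\frac13$ and to $0$ for $\xi_N\le-\frac23$. For an $\R^n$-valued function $B$, write $\operatorname{rot}B=(\pa_NB,-\di'B)$. Put $B_0=-\nabla'(\Delta')^{-1}h_N$ and
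\begin{gather*}
w=\operatorname{rot}\big[\chi\,(B_0+\xi_Nh'+\tfrac12\xi_N^2\nabla'\di'B_0+\xi_N^4B_4)\big],\\
\mathfrak q=-2e^{\xi_N|\nabla'|}\di'h',\qquad b=-\Delta w+\nabla\mathfrak q.
\end{gather*}
Then $w|_\Ga=h$, $\di w=\di b=0$, and $(Dw-\mathfrak q)\Be_N=0$ on $\Ga$. So $b=-\Di(Dw-\mathfrak q)$. The tangential stress of $b$ on $\Ga$ is $-24B_4$ plus terms independent of $B_4$, and we choose $B_4(\xi')$ to make it vanish.

The field $b$ is Schwartz on $\overline\HH$, and $b=\operatorname{rot}\tilde B$ with $\tilde B=\int_{-\infty}^{\xi_N}b'$. We define
\[
b^\ell=\operatorname{rot}[\chi\tilde B(\cdot/\ell)]\in\mathcal S_*.
\]
It differs from $\ell^{-1}b_\ell$ by $O(\ell^\infty)$ in the Schwartz topology. Moreover, $b$ has a Schwartz extension to $\R^N$ whose spectrum avoids the origin. So the $j$th dyadic block of $b^\ell$ contributes at most $C\min(2^j\ell,(2^j\ell)^{-1})$ to the $B^{N-1}_{1,r}$ norm. Hence
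\begin{equation}\label{lac}
\Big\|\sum_{j=1}^Jb^{\ell_j}\Big\|_{B^{N-1}_{1,r}(\Om)}\le C_hJ^{1/r}\qquad\text{if }\ell_1\le1,\ \ \ell_{j+1}\le\ell_j/2.
\end{equation}

\begin{lemm}\label{layer}
For small $\ep$ there is $U^{\rm in}\in\XX(\HH)$ with $\CN(U^{\rm in})=\ep\delta_0b$ and $\|U^{\rm in}\|_\XX\le C_h\ep$. Its final displacement $Y$, defined by $\nabla Y=\int_0^\infty\nabla u^{\rm in}$, satisfies the hypotheses of Lemma \ref{relabel}, and $\big|Y|_\Ga-\ep h\big|_1\le C_h\ep^2$.
\end{lemm}

\begin{proof}
We have $\delta_0b=(\pa_t+1)(1_{t>0}e^{-t}b)$, and $b$ is a tangential divergence. So $\delta_0b$ and its tangential derivatives belong to $\DD$. By Corollary \ref{Iadm}, the contraction principle gives $U^{\rm in}$, with $K$ tangential derivatives of size $O(\ep)$ in $\XX$.

Integrate the equations over $t\in\R$. The time derivative drops out, because $u+F^c\nabla\psi\in L_2(A)$. Thus $(Y-\ep w,\int\pi^{\rm in}-\ep\mathfrak q)$ solves \eqref{stat} with $F=I$, and with data that are at least quadratic in $U^{\rm in}$. Since
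\[
\|f_1f_2\|_2\le\|f_1\|_{L_\infty(L_2)}\|f_2\|_{L_2(L_\infty)}\lesssim\|f_1\|_A\|f_2\|_A,
\]
these data are $O(\ep^2)$ in $L_2$, together with $K$ tangential derivatives. Applying Lemma \ref{korn}(3) to each tangential block, we get the same bound for $\nabla(Y-\ep w)$. The trace theorem completes the proof.
\end{proof}

\subsection{Adding a small eddy to a given flow}

\begin{prop}\label{add}
Let $U^0\in\XX(\Om)$ solve $\CN(U^0)=\delta_0a^0$, and suppose that $\Lambda(t)=F^0(0,t)$ is diagonal. Let $\ep$ be small in terms of $h$, and let $Y$ be as in Lemma \ref{layer}. Suppose that \eqref{ode} has a solution on $[0,\infty]$ with $y(0)=Y|_\Ga$, and let $\CF$ be given by Lemma \ref{relabel}. Then, for small $\ell$, the datum $a^0+\ep b^\ell$ has a Lagrangian solution $U\in\XX$ such that
\[
\int_0^\ell\|\nabla u\|_\infty\,dt\le C_h\ep,\qquad\lim_{\ell\to0}\|F-F^0-\CF_\ell\|_{BV([\ell,\infty);L_\infty)}=0 .
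\]
\end{prop}

\begin{proof}
\textbf{Step 1.} We define an approximate solution. Let
\[
\hat U=(\hat u,\hat\psi,\hat\pi)=(\ell^{-1}u^{\rm in},\psi^{\rm in},\ell^{-2}\pi^{\rm in})(\xi/\ell,t/\ell^2),\qquad U^1=1_{t<\ell}(\chi\hat u,\hat\psi,\hat\pi).
\]
By \eqref{scale}, this rescaling is bounded from the norm of $\XX(\HH)$ to that of $\XX(\Om)$, uniformly in $\ell$. We claim that $U^1-\hat U\to0$ in that norm. The time cutoff is handled by Lemma \ref{prod}(4), since $\ell/\ell^2\to\infty$. Multiplication by $1-\chi(\ell\xi_N)$ tends strongly to zero on $A(\HH)$ and $E(\HH)$. Finally, $\|1_{t<\ell}\chi'\hat u\|_\SSS\lesssim\ell^{1/2}\|\hat u\|_\VV$.

Given $\eta>0$, choose $z^\eta,p^\eta\in C_c^\infty(\overline\HH\times(0,\infty))$ with $\|(\nabla z^\eta-\nabla\bar z,p^\eta-\bar p)\|_{L_1(A)}\le\eta$. To do so, first discard the low and high tangential frequencies, then truncate and mollify. Put
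\[
U^2=(\ell z^\eta_\ell,0,p^\eta_\ell),\qquad\CF^\eta=\nabla Y+\int_0^t\nabla z^\eta,\qquad U^a=U^0+U^1+U^2 .
\]
By \eqref{scale}, $(\nabla u^2,\pi^2)$ is bounded in $L_1(A)$ independently of $\eta$. All other parts of $\|U^2\|_\XX$ are $o(1)$ as $\ell\to0$.

The deformation gradient $F^a$ of $U^a$ satisfies $\|F^a-I\|_A\le C_h\ep+o(1)$ for $t\le\ell$. For $t\ge\ell$, it equals $F^0+\CF^\eta_\ell$ plus a time-independent term that is $o(1)$ in $A$. The curve $(F^0(t)-I,\CF(t))$, $0\le t\le\infty$, is compact. So Corollary \ref{Iadm}, Lemma \ref{two} and the openness of admissibility show that $U^a$ satisfies the hypotheses of Proposition \ref{stab} for small $\eta$ and $\ell\le\ell(\eta)$. The constant $M$ is independent of $\eta$ and $\ell$. It therefore suffices to prove that
\begin{equation}\label{goal}
\limsup_{\ell\to0}\|\CN(U^a)-\delta_0(a^0+\ep b^\ell)\|_\DD\le C\eta .
\end{equation}
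The map $\CG(F,\cdot)$ is additive on functions with disjoint supports in time, and $1_{t<\ell}U^0\to0$. Hence
\begin{equation}\label{split}
\CN(U^a)=\CN(U^1)+\CG(F^0+\CF^\eta_\ell,U^0+U^2)+o(1).
\end{equation}

\textbf{Step 2.} We treat $\CN(U^1)$. Its quadruple differs by $o(1)$ from the quadruple $(\hat\Bf,\hat\FF,0,\hat\Bg)$ of $\hat U$. Test fields on $\Om$ extend by zero to $\HH$, so $\pa_t\hat\Bf-\Di\hat\FF=\ep\delta_0\ell^{-1}b_\ell$. The field $\hat\Bg$ is divergence-free, and we replace it by
\[
\chi\hat\Bg-\Be_N\int_{-1}^{\xi_N}\chi'\hat\Bg_N.
\]
The new field is solenoidal on $\Om$, and it differs from $\hat\Bg$ by $o(1)$ in $\KK$. Thus $\CN(U^1)=\ep\delta_0b^\ell+o(1)$.

\textbf{Step 3.} We treat the quadruple of $\CG(F^0+\CF^\eta_\ell,U^0+U^2)-\CG(F^0,U^0)$. Every term contains a factor $\CF^\eta_\ell$ or a component of $U^2$. By \eqref{scale}, \eqref{freeze} and density, its $\KK$ and $\CB^{1/4}(E)$ norms tend to zero.

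In $L_1(A)$, \eqref{freeze} allows us to replace each factor coming from $U^0$ or $F^0$ by its value at $\xi=0$. To identify these values, note that $\BT(F^0,U^0)$ is continuous in $\xi$. So \eqref{Lag} gives $\BT(F^0,U^0)\Be_N=0$ on $\Ga$. There $\nabla\psi^0$ is parallel to $\Be_N$, and the last column of any matrix $\cof'(F)[\mathbf c\otimes\Be_N]$ is zero. Therefore $\pi^0(0,t)=2d_N$.

By \eqref{qs}, the divergence component is now $O(\eta)+o(1)$ in $L_1(A)$. The stress component is $\bar\BT_\ell+O(\eta)+o(1)$, where
\[
\bar\BT=(D_{\bar F}\bar u-2d_N-\bar p)\bar F^c-T^0\Lambda^c-\big(\cof'(\bar F)-\cof'(\Lambda)\big)[\mathbf c\otimes\Be_N]
\]
and $\mathbf c(t)=(u^0\pa_N\psi^0)(0,t)$. We have $\bar\BT\in L_1(A\cap L_2)$. Also $\Di\bar\BT=0$ on $\HH$. For the first term this is \eqref{qs}, and the other terms have divergence-free rows and zero last column.

Truncate and mollify $\bar\BT$ in time. This changes it by at most $\eta$ in $L_1(A)$ and keeps $\Di\bar\BT=0$. The rescaling of the result tends to zero in $\CB^{1/4}(E)$. We may subtract it from the stress component without changing the element of $\DD$. So the second term in \eqref{split} is $\delta_0a^0+O(\eta)+o(1)$, which proves \eqref{goal}.
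\end{proof}

\subsection{Construction of the datum}
Let $h$ be as in Proposition \ref{fold}, with associated eddy $b$. Fix $\ep$ so small that $C_h\ep<\ep_1/2$ in \eqref{lac}, and that Propositions \ref{fold} and \ref{add} apply to the displacement $Y$ of Lemma \ref{layer}. Let $y_\ep$ be the resulting solution of \eqref{ode} on $[0,T_\ep]$ with $\sd=\sd_*$.

\textbf{Step 1.} We build the compression. Choose $h^0=(h_1^0,0,\dots,0)$ with $\widehat{h^0}\in C_c^\infty(\R^n\setminus\{0\})$, odd in $\xi_1$, even in the other variables, and with $\pa_1h_1^0(0)=-1$. Let $b_0$ be its eddy. Let $J$ be large and $\delta=T_\ep/J$. We choose $\min(T,1)>\ell_1\gg\dots\gg\ell_J$ inductively, so that each datum $a^j=\delta\sum_{i\le j}b_0^{\ell_i}$ has a Lagrangian solution $U^j\in\XX$.

These data are symmetric under each reflection $\xi_i\mapsto-\xi_i$ with $i<N$. By uniqueness, so are the solutions. Hence $\Lambda^j(t)=F^j(0,t)$ is diagonal, and it is a strain path. We claim that
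\begin{equation}\label{ind}
\int_0^\infty|\sd^j|\,dt\le j(C_1\delta+C_2\delta^2),\qquad\sup_t|\log\Lambda^j-\sigma_j\sd_*|\le C_1\delta+jC_2\delta^2.
\end{equation}
Here $\sigma_j(t)=\delta\sum_{i\le j}\min(1,t/\ell_i)$. The constant $C_1$ depends only on $h^0$, and $C_2$ only on $h^0$ and $L=(C_1+1)T_\ep$. We take $\delta$ small in terms of $L$, and in particular $C_2\delta\le1$.

For $j=0$ the claim is trivial. Suppose it holds for some $j<J$, so that $\int|\sd^j|\le L$. By (a),
\[
y^\flat=\delta(\la^j_1)^{-1}\Lambda^jh^0=\delta h^0
\]
solves \eqref{ode} for the path $\Lambda^j$. The displacement of the eddy $\delta b_0$ is $\delta h^0+O(\delta^2)$ on $\Ga$, by Lemma \ref{layer}. By Gronwall's inequality, the solution $y$ starting from it exists on $[0,\infty]$, and $y-y^\flat=O_L(\delta^2)$ in $BV$. Thus Proposition \ref{add} yields $U^{j+1}$.

As $\Psi$ fixes $\Ga$, we have $\bar F_{ii}(0,t)=\la_i^j+\la_1^j\pa_iy_i(0,t)$ for $i<N$. The last entry is determined by $\det\bar F=1$. So, for small $\ell_{j+1}$,
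\[
\log\Lambda^{j+1}=\log\Lambda^j+\delta\sd_*+O_L(\delta^2)\qquad\text{in }BV([\ell_{j+1},\infty)).
\]
On $[0,\ell_{j+1}]$, both the variation of $\log\Lambda^{j+1}$ and $\sigma_{j+1}$ are $O(\delta)$, with constants depending only on $h^0$. This proves \eqref{ind} for $j+1$.

\textbf{Step 2.} We add the dent. The path $\Lambda=\Lambda^J$ satisfies $\int|\sd|\le L$ and $\log\Lambda=\sigma_J\sd_*+O(\delta)$. Moreover, $\sigma_J$ increases from $0$ to $T_\ep$, and equals $T_\ep$ for $t\ge T$. The function $\bar y=y_\ep\circ\sigma_J$ solves \eqref{ode} for the path $\bar\Lambda=e^{\sigma_J\sd_*}$.

Let $y$ be the solution for $\Lambda$ with the same initial value, and write $\CV=\sum_i\CV_i(\Lambda,y)d_i$. Then
\[
y-\bar y=\sum_i\int_0^t\big(\CV_i(\Lambda,y)-\CV_i(\bar\Lambda,\bar y)\big)d_i\,dt'+\sum_i\int_0^t\CV_i(\bar\Lambda,\bar y)\,d(\log\la_i-\log\bar\la_i).
\]
The variation of $\CV_i(\bar\Lambda,\bar y)$ is independent of $J$, so the last sum is $O(\delta)$ after an integration by parts. By Gronwall's inequality, for large $J$ the solution $y$ exists on $[0,\infty]$, and $|y-\bar y|_1=O(\delta)$. By Proposition \ref{fold}, $\Phi(\cdot,T)$ has an overlap, and so does $(\Phi\circ\Psi)(\cdot,T)$.

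Apply Proposition \ref{add} once more, to $a=a^J+\ep b^\ell$. This datum has a global Lagrangian solution. As $\ell\to0$, the gradient of $\xi\mapsto\ell^{-1}\Theta(\ell\xi,T)$ converges locally uniformly to that of $(\Phi\circ\Psi)(\cdot,T)$. So $\Theta(\cdot,T)$ has an overlap for small $\ell$. Finally, by \eqref{lac} and since $r>1$,
\[
\|a\|_{B^{N-1}_{1,r}(\Om)}\le C_{h^0}T_\ep J^{1/r-1}+C_h\ep<\ep_1
\]
for large $J$. The last assertion of the theorem follows from the uniqueness part of Theorem \ref{A}. \qed

\appendix
\section{The Lagrangian formulation}

We derive \eqref{Lag}. Since $\det F=1$, we have $(\nabla v)\circ\Theta=\nabla u(F^c)^{\mathsf T}$. The momentum equation and the traction condition become
\[
\pa_tu=\Di\big((D_Fu-p\circ\Theta)F^c\big).
\]
For a gradient $F$, the rows of $F^c$ are divergence-free. Differentiating this identity in $F$, we see that the rows of $\cof'(F)[\nabla\ph]$ are divergence-free too. As $\psi u=0$ on $\Ga\cup S$, it follows that $(\cof'(F)[\nabla\ph],\nabla(\psi u))=0$. Now $\cof'(F)$ is the Hessian of the determinant, and hence symmetric. Therefore
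\begin{equation}\label{null}
\Di(\psi\,\pa_tF^c)=-\Di\big(\cof'(F)[u\otimes\nabla\psi]\big).
\end{equation}
Together with $\Di(\psi F^c)=F^c\nabla\psi$, this gives
\[
\Di\big((\pa_t\psi)F^c\big)=\pa_t(F^c\nabla\psi)+\Di\big(\cof'(F)[u\otimes\nabla\psi]\big),
\]
and \eqref{Lag} follows. These identities require only the regularity of Definition \ref{def}. Conversely, test \eqref{Lag} with $\ph\circ\Theta$, where $\ph(x,t)$ is divergence-free and vanishes on $S$. By \eqref{null}, both $\pi$ and $\psi$ drop out, and we recover the usual weak form of \eqref{NS} with initial velocity $a$.

\end{document}
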